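\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\Et}{\mathbb E^{\mathcal F_t}}
\newcommand{\HS}{\mathcal L^2(K;H)}

\title{A short proof of existence and uniqueness for dissipative backward stochastic differential equations with locally Lipschitz nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Confortola's existence and uniqueness theorem for the backward stochastic differential equation
$$
dY_t=-AY_t\,dt-f_0(t,Y_t)\,dt-f_1(t,Y_t,Z_t)\,dt+Z_t\,dW_t,\qquad Y_T=\xi,
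$$
in a Hilbert space $H$. Here $A$ generates an analytic contraction semigroup, and $f_0$ is dissipative, defined on an intermediate space $H_\alpha$, and of growth order $\gamma<1/\alpha$. We project the values of the drift onto the ball of radius $N$ in $H$ and solve the resulting equation by one contraction on the whole time interval. The solution is $O(N^\alpha)$ in $H_\alpha$. The drift is therefore $O(N^{\alpha\gamma})$, and for large $N$ the projection has no effect.
\end{abstract}

\section{Introduction}

Let $W$ be a cylindrical Wiener process in a Hilbert space $K$, and let $A$ generate an analytic contraction semigroup on a second Hilbert space $H$. We consider the backward stochastic differential equation (BSDE), written in mild form,
\begin{equation}\label{pb}
Y_t=e^{(T-t)A}\xi+\int_t^Te^{(s-t)A}f(s,Y_s,Z_s)\,ds-\int_t^Te^{(s-t)A}Z_s\,dW_s
\end{equation}
for $0\le t\le T$, with drift $f(t,y,z)=f_0(t,y)+f_1(t,y,z)$. One looks for a pair $(Y,Z)$ adapted to the filtration of $W$.

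In finite dimension, BSDEs with Lipschitz drift were solved by Pardoux and Peng \cite{PP}. Drifts that are monotone in $y$ were treated by Briand and Carmona \cite{BC} under polynomial growth, and by Pardoux \cite{P} under general growth. In infinite dimension the Lipschitz theory is due to Hu and Peng \cite{HP}, and dissipative drifts were studied by Pardoux and R\u{a}\c{s}canu \cite{PR} and by Confortola \cite{C1}.

In \cite{C} Confortola allowed $f_0$ to be defined only on a space $H_\alpha$ lying between $D(A)$ and $H$. She assumed that $f_0$ is dissipative, Lipschitz on bounded subsets of $H_\alpha$ and of growth order $\gamma<1/\alpha$, that $f_1$ is bounded and Lipschitz, and that $\xi$ is a bounded random variable in the $H_\alpha$-closure of $D(A)$. Her main theorem states that (\ref{pb}) then has a unique mild solution. The proof in \cite{C}, the only one we know of, first takes $f_1$ independent of $(y,z)$. A local solution is obtained by a contraction. It is estimated in $H$, and then in a third space $D_A(\alpha\gamma,\infty)$ by means of a singular Gronwall lemma with conditional expectations. Local solutions are then patched together, and a second contraction gives the general case.

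We prove the same theorem, under the same hypotheses, with a single contraction on $[0,T]$ whose unknown is the drift. The proof rests on two observations.
\begin{itemize}
\item Projecting the \emph{values} of $f$ onto the ball of radius $N$ in $H$ multiplies $f$ by a scalar in $(0,1]$. This preserves the upper bound on $\langle y,f\rangle$, so $Y$ is bounded in $H$ independently of $N$.
\item If $Y$ is bounded in $H$ and its drift is bounded by $N$, then $Y$ is $O(N^\alpha)$ in $H_\alpha$. To see this it suffices to write the equation on one time interval of length $1/N$.
\end{itemize}
Since $\alpha\gamma<1$, it follows that $f(t,Y_t,Z_t)$ lies in the ball when $N$ is large. No local solutions, continuation argument, third space or Gronwall lemma are needed.

Several ingredients are borrowed. Truncating a monotone BSDE with bounded data, and removing the truncation by a uniform bound, is the method of \cite{BC}. Exponentially weighted norms are standard, see \cite{EPQ}. The energy inequality is obtained by resolvent regularization, as in \cite{C}. That a bound in $H$ yields a bound in $H_\alpha$ when $\alpha\gamma<1$ is also the principle behind \cite{C} and its deterministic model \cite[Chapter 7]{L}, and the choice of the step $1/N$ imitates the classical proof of Landau's interpolation inequality. Our contribution is the way these are combined. No result of \cite{C} is used. Apart from textbook facts on semigroups \cite{L} and stochastic integrals \cite{DZ}, we quote only the solvability of the linear equation in $H$ from \cite{HP}, on which \cite{C} also relies.

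Section \ref{s2} fixes the notation. Section \ref{s3} treats the equation with a given drift, and Section \ref{s4} contains the theorem and its proof. Two examples are recalled in Section \ref{s5}. The Appendix proves a standard lemma on continuity of paths.

\section{Notations and setting}\label{s2}

The Hilbert spaces $H$ and $K$ are real and separable. We write $|\cdot|$ both for the norm of $H$ and for the Hilbert--Schmidt norm of $\HS$. The process $W$ is defined on a complete probability space $(\Omega,\F,\PP)$, its augmented natural filtration is $\{\F_t\}_{t\in[0,T]}$, and $\Et$ denotes conditional expectation. Measurability in a Banach space means strong measurability, and ``progressive'' stands for ``progressively measurable''. For processes, ``a.e.'' refers to $d\PP\otimes dt$.

Let $A$ be a sectorial operator in $H$, and give $D(A)$ the graph norm. We use the following facts from \cite[Chapter 2]{L}. The domain $D(A)$ is dense, because $H$ is reflexive, and the analytic semigroup $e^{tA}$ is strongly continuous on $H$ and on $D(A)$. The map $t\mapsto e^{tA}$ is continuous from $(0,\infty)$ into $L(H,D(A))$, and $|Ae^{tA}x|\le c|x|/t$ on bounded time intervals. If $A$ is also dissipative, that is $\langle Ay,y\rangle\le0$ on $D(A)$, then the operators $J_n=n(n-A)^{-1}$ are contractions and converge strongly to the identity.

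For $0<\alpha<1$ and $p\in\{1,\infty\}$, the space $D_A(\alpha,p)$ consists of the $x\in H$ with finite norm
$$
|x|+\big\|\,s\mapsto s^{1-\alpha-1/p}|Ae^{sA}x|\,\big\|_{L^p(0,1)} .
$$
We denote by $H_\alpha$ a Banach space continuously embedded in $H$, and we reserve the plain symbol $\|\cdot\|$ for its norm.

\begin{definition}
A \emph{mild solution} of (\ref{pb}) is a progressive pair
$$
(Y,Z)\in L^2(\Omega;C([0,T];H_\alpha))\times L^2(\Omega\times[0,T];\HS)
$$
such that, for every $t\in[0,T]$, (\ref{pb}) holds almost surely.
\end{definition}

The terms of (\ref{pb}) other than the stochastic integral are continuous in $H$. So the latter has a continuous version, with which (\ref{pb}) holds almost surely for all $t$ at once.

The following lemma is proved in the Appendix.

\begin{lemma}\label{cont}
Let $X$ be a separable Banach space and $V\in L^2(\Omega;C([0,T];X))$, not necessarily adapted. Then $t\mapsto\Et V_t$ has a version in $L^2(\Omega;C([0,T];X))$.
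\end{lemma}

\section{A simplified equation}\label{s3}

In this section the drift is a given progressive process $g$ with values in $H$:
\begin{equation}\label{lin}
Y_t=e^{(T-t)A}\xi+\int_t^Te^{(s-t)A}g_s\,ds-\int_t^Te^{(s-t)A}Z_s\,dW_s .
\end{equation}

\begin{hypothesis}\label{H1}\leavevmode
\begin{enumerate}
\item $A$ is sectorial and dissipative in $H$.
\item $D_A(\alpha,1)\subset H_\alpha\subset D_A(\alpha,\infty)$ for some $\alpha\in(0,1)$, and the part of $A$ in $H_\alpha$ is sectorial.
\item $\xi\in L^\infty(\Omega,\F_T,\PP;X)$, where $X$ is the closure of $D(A)$ in $H_\alpha$. We put $\|\xi\|_\infty=\operatorname{ess\,sup}\|\xi\|$.
\end{enumerate}
\end{hypothesis}

The inclusions $D(A)\subset D_A(\alpha,1)\subset H_\alpha$ are continuous, by the closed graph theorem. There is $M\ge1$ such that, for $y\in H_\alpha$, $x\in H$ and $0<t\le T$,
\begin{equation}\label{sg}
|y|\le M\|y\|,\qquad \|e^{tA}y\|\le M\|y\|,\qquad \|e^{tA}x\|\le Mt^{-\alpha}|x| .
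\end{equation}
The second bound holds by sectoriality in $H_\alpha$. The third follows from
$$
\int_0^1s^{-\alpha}|Ae^{(s+t)A}x|\,ds\le c|x|\int_0^\infty\frac{s^{-\alpha}}{s+t}\,ds=c't^{-\alpha}|x| .
$$
Since $D(A)$ is separable and dense in $X$, the space $X$ is separable and $e^{tA}$ is strongly continuous on $X$.

Let $\B_N$ be the set of progressive processes $g$ with $|g|\le N$ a.e. For $g\in\B_N$ set
$$
V_t=e^{(T-t)A}\xi+\int_t^Te^{(s-t)A}g_s\,ds .
$$
The integral is a convolution of a bounded function with the kernel $1_{(0,T)}(r)e^{rA}$, which lies in $L^1(\R;L(H,X))$ by (\ref{sg}). As translations are continuous in $L^1$, the paths of $V$ are continuous in $X$. Moreover
\begin{equation}\label{crude}
\|V_t\|\le R_N:=M\|\xi\|_\infty+MN\,\frac{T^{1-\alpha}}{1-\alpha}.
\end{equation}
Conditioning (\ref{lin}) on $\F_t$ gives $Y_t=\Et V_t$ for any solution. By the semigroup law and the tower property,
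\begin{equation}\label{rep}
Y_t=\Et\Big(e^{(u-t)A}Y_u+\int_t^ue^{(s-t)A}g_s\,ds\Big),\qquad 0\le t\le u\le T .
\end{equation}
These conditional expectations may be taken in $X$, since they commute with the embedding of $X$ in $H$.

\subsection{A priori estimates}

We begin with the energy inequality in $H$.

\begin{proposition}\label{energy}
Assume Hypothesis \ref{H1}. Let $(Y,Z)$ be a mild solution of (\ref{lin}), with an arbitrary final value $Y_T$ in place of $\xi$ and with $\int_0^T|g_s|\,ds<\infty$ a.s. Suppose that
$$
2\langle Y_s,g_s\rangle\le\lambda|Y_s|^2+\tfrac12|Z_s|^2+\phi_s\quad\text{a.e.},
$$
where $\lambda\ge0$ is a constant and $0\le\phi\in L^1(\Omega\times[0,T])$. Then for every $t$, almost surely,
$$
e^{\lambda t}|Y_t|^2+\frac12\,\Et\int_t^Te^{\lambda s}|Z_s|^2ds\le\Et\Big(e^{\lambda T}|Y_T|^2+\int_t^Te^{\lambda s}\phi_s\,ds\Big).
$$
\end{proposition}

\begin{proof}
Apply the bounded operator $AJ_n$ to (\ref{lin}) at time $r$ and integrate over $r\in[t,T]$. Since $\int_t^sAJ_ne^{(s-r)A}dr=J_n(e^{(s-t)A}-I)$, the ordinary and stochastic Fubini theorems give
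$$
J_nY_t=J_nY_T+\int_t^T(AJ_nY_s+J_ng_s)\,ds-\int_t^TJ_nZ_s\,dW_s .
$$
Apply It\^o's formula to $e^{\lambda s}|J_nY_s|^2$, use $\langle AJ_nY_s,J_nY_s\rangle\le0$, and let $n\to\infty$. We obtain
\begin{multline*}
e^{\lambda t}|Y_t|^2+\int_t^Te^{\lambda s}\big(\lambda|Y_s|^2+|Z_s|^2\big)ds\\
\le e^{\lambda T}|Y_T|^2+2\int_t^Te^{\lambda s}\langle Y_s,g_s\rangle\,ds-2\int_t^Te^{\lambda s}\langle Y_s,Z_s\,dW_s\rangle .
\end{multline*}
Here the time integrals converge pathwise by dominated convergence. The stochastic integrals converge in probability, because $\int_0^T|(J_nZ_s)^*J_nY_s-Z_s^*Y_s|_K^2\,ds\to0$ a.s.

Since $\E\big[\sup_s|Y_s|\,(\int_0^T|Z_s|^2ds)^{1/2}\big]<\infty$, the last term is a martingale increment, by the Burkholder--Davis--Gundy inequality. Insert the bound on $2\langle Y_s,g_s\rangle$ and then condition on $\F_t$.
\end{proof}

The next estimate is the key step. When $Y$ is bounded in $H$, it improves the order $N$ of (\ref{crude}) to $N^\alpha$.

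\begin{proposition}\label{key}
Assume Hypothesis \ref{H1}. Let $N\ge1$, $g\in\B_N$, and let $(Y,Z)$ be a mild solution of (\ref{lin}) with $|Y_t|\le C_1$ a.s. for every $t$. Then, almost surely,
$$
\sup_{t\in[0,T]}\|Y_t\|\le C_2N^\alpha,\qquad C_2:=M\Big(\|\xi\|_\infty+C_1+\frac1{1-\alpha}\Big).
$$
\end{proposition}

\begin{proof}
Take $u=\min(t+1/N,T)$ in (\ref{rep}) and use (\ref{sg}). If $u=T$, then $\|e^{(u-t)A}Y_u\|\le M\|\xi\|_\infty$. Otherwise $u-t=1/N$, and $\|e^{(u-t)A}Y_u\|\le MC_1N^\alpha$. In both cases the integral has norm at most
$$
MN\int_0^{1/N}r^{-\alpha}dr=\frac{MN^\alpha}{1-\alpha}.
$$
This proves the bound for each $t$, and the paths of $Y$ are continuous.
\end{proof}

\subsection{Existence and dependence on the drift}

We use the following result of Hu and Peng \cite{HP}. \emph{If $A$ generates a strongly continuous semigroup on $H$, $\xi\in L^2(\Omega,\F_T,\PP;H)$ and $g\in L^2(\Omega\times[0,T];H)$ is progressive, then (\ref{lin}) is satisfied by a unique progressive pair in $L^2(\Omega\times[0,T];H\times\HS)$.} It is a direct consequence of martingale representation and the stochastic Fubini theorem: if $\xi=\E\xi+\int_0^T\zeta_r\,dW_r$ and $g_s=\E g_s+\int_0^s\kappa_{s,r}\,dW_r$, then $Z_r=e^{(T-r)A}\zeta_r+\int_r^Te^{(s-r)A}\kappa_{s,r}\,ds$.

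\begin{proposition}\label{lip}
Assume Hypothesis \ref{H1}. For each $g\in\B_N$, equation (\ref{lin}) has a unique mild solution $(Y^g,Z^g)$, and $\sup_t\|Y^g_t\|\le R_N$ a.s. For $g,h\in\B_N$ and $\lambda>0$,
$$
\E\int_0^Te^{\lambda t}\big(\|Y^g_t-Y^h_t\|^2+|Z^g_t-Z^h_t|^2\big)dt\le\varepsilon_\lambda\,\E\int_0^Te^{\lambda t}|g_t-h_t|^2dt,
$$
where $\varepsilon_\lambda$ does not depend on $g,h$ and tends to $0$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
The pair given by \cite{HP} satisfies $Y_t=\Et V_t$, so the first assertion follows from Lemma \ref{cont} and (\ref{crude}).

Write $\bar Y,\bar Z,\bar g$ for the differences. We have $\bar Y_T=0$ and $2\langle\bar Y,\bar g\rangle\le\lambda|\bar Y|^2+|\bar g|^2/\lambda$, so Proposition \ref{energy} gives
$$
\E\int_0^Te^{\lambda t}|\bar Z_t|^2dt\le\frac2\lambda\,\E\int_0^Te^{\lambda t}|\bar g_t|^2dt .
$$
Next, $\bar Y_t=\Et\int_t^Te^{(s-t)A}\bar g_s\,ds$. By (\ref{sg}) and the Jensen and Cauchy--Schwarz inequalities,
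$$
\E\|\bar Y_t\|^2\le c_0\int_t^T(s-t)^{-\alpha}\,\E|\bar g_s|^2ds,\qquad c_0=\frac{M^2T^{1-\alpha}}{1-\alpha}.
$$
Multiply by $e^{\lambda t}$, integrate in $t$, and use $\int_0^se^{\lambda t}(s-t)^{-\alpha}dt\le\Gamma(1-\alpha)\lambda^{\alpha-1}e^{\lambda s}$. The claim follows with $\varepsilon_\lambda=2/\lambda+c_0\Gamma(1-\alpha)\lambda^{\alpha-1}$.
\end{proof}

\section{The general case}\label{s4}

We return to (\ref{pb}), with $f=f_0+f_1$.

\begin{hypothesis}\label{H2}
The maps $f_0:\Omega\times[0,T]\times H_\alpha\to H$ and $f_1:\Omega\times[0,T]\times H\times\HS\to H$ are progressive for fixed $y,z$. There are constants $S,C,L\ge0$, $\mu\in\R$, $1<\gamma<1/\alpha$, and $L_R\ge0$ for each $R>0$, such that almost surely, for all values of the arguments:
\begin{enumerate}
\item $|f_0(t,y)|\le S(1+\|y\|^\gamma)$;
\item $|f_0(t,y)-f_0(t,y')|\le L_R\|y-y'\|$ whenever $\|y\|,\|y'\|\le R$;
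\item $\langle f_0(t,y)-f_0(t,y'),y-y'\rangle\le\mu|y-y'|^2$;
\item $|f_1(t,y,z)|\le C$ and $|f_1(t,y,z)-f_1(t,y',z')|\le L(|y-y'|+|z-z'|)$.
\end{enumerate}
\end{hypothesis}

The following is Theorem 7 of \cite{C}, in the numbering of the arXiv version. It contains Theorem 5 there as the case $L=0$.

\begin{theorem}\label{main}
Under Hypotheses \ref{H1} and \ref{H2}, equation (\ref{pb}) has a unique mild solution
$$
(Y,Z)\in L^2(\Omega;C([0,T];H_\alpha))\times L^2(\Omega\times[0,T];\HS).
$$
Moreover, $\sup_t\|Y_t\|$ is essentially bounded.
\end{theorem}

\begin{proof}
Increasing $\mu$ if necessary, we assume $\mu\ge0$.

\emph{Choice of $N$.} Condition 3 with $y'=0$, together with $|f_0(t,0)|\le S$ and $|f_1|\le C$, gives
\begin{equation}\label{coer}
2\langle y,f(t,y,z)\rangle\le(2\mu+1)|y|^2+(S+C)^2 .
\end{equation}
Define $C_1\ge0$ by
$$
C_1^2=e^{(2\mu+1)T}\big(M^2\|\xi\|_\infty^2+T(S+C)^2\big),
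$$
and let $C_2$ be the corresponding constant of Proposition \ref{key}. Both depend only on the data. Since $\alpha\gamma<1$, we can fix $N\ge1$ such that
\begin{equation}\label{N}
C+S\big(1+C_2^\gamma N^{\alpha\gamma}\big)\le N .
\end{equation}

\emph{The contraction.} Let $\pi(x)=x/\max(1,|x|/N)$. This is the metric projection of $H$ onto its closed ball of radius $N$, so it is $1$-Lipschitz. Define $\Phi:\B_N\to\B_N$ by
$$
\Phi(g)_t=\pi\big(f(t,Y^g_t,Z^g_t)\big).
$$
This process is progressive because $f$ is continuous in $(y,z)$. All the processes $Y^g$ are bounded by $R_N$ in $H_\alpha$, so conditions 2 and 4 give
$$
|\Phi(g)_t-\Phi(h)_t|\le\ell\,\big(\|Y^g_t-Y^h_t\|+|Z^g_t-Z^h_t|\big),\qquad \ell=L_{R_N}+LM .
$$
Choose $\lambda$ with $2\ell^2\varepsilon_\lambda<1$. By Proposition \ref{lip}, $\Phi$ is a contraction for the norm $(\E\int_0^Te^{\lambda t}|g_t|^2dt)^{1/2}$, for which $\B_N$ is complete. Let $g$ be its fixed point, and put $(Y,Z)=(Y^g,Z^g)$.

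\emph{Removal of the projection.} We have $g_t=\theta_tf(t,Y_t,Z_t)$ a.e., with $0<\theta_t\le1$. The right-hand side of (\ref{coer}) is nonnegative, and therefore
$$
2\langle Y_t,g_t\rangle\le(2\mu+1)|Y_t|^2+(S+C)^2\quad\text{a.e.}
$$
Proposition \ref{energy} gives $|Y_t|\le C_1$, and Proposition \ref{key} then gives $\sup_t\|Y_t\|\le C_2N^\alpha$. By conditions 1 and 4 and by (\ref{N}), $|f(t,Y_t,Z_t)|\le N$. Hence $g_t=f(t,Y_t,Z_t)$ a.e., and $(Y,Z)$ is a mild solution of (\ref{pb}).

\emph{Uniqueness.} Take any two mild solutions, not necessarily bounded. Let $(\bar Y,\bar Z)$ be their difference and $\bar g$ the difference of their drifts. Almost every path of $\bar g$ is bounded, by conditions 1 and 4 and continuity in $H_\alpha$. By conditions 3 and 4,
$$
2\langle\bar Y,\bar g\rangle\le2\mu|\bar Y|^2+2L|\bar Y|(|\bar Y|+|\bar Z|)\le2(\mu+L+L^2)|\bar Y|^2+\tfrac12|\bar Z|^2 .
$$
Since $\bar Y_T=0$, Proposition \ref{energy} with $\phi=0$ gives $\bar Y=0$ and $\bar Z=0$.
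\end{proof}

\begin{remark}
For existence, condition 3 was used only through (\ref{coer}). Condition 1 can be weakened to $|f_0(t,y)|\le\rho(\|y\|)$ with $\rho$ nondecreasing and $\rho(r)=o(r^{1/\alpha})$ as $r\to\infty$: take $S=\rho(0)$ and replace (\ref{N}) by $C+\rho(C_2N^\alpha)\le N$. The inclusion $H_\alpha\subset D_A(\alpha,\infty)$ was not used.
\end{remark}

\begin{remark}\label{zero}
The proof applies without change to $\alpha=0$, with $H_0=X=H$ and any $\gamma>1$.
\end{remark}

\section{Applications}\label{s5}

We illustrate the hypotheses on model cases of the two examples in \cite{C}. In both, $\xi$ and $f_1$ may be any data allowed by Hypotheses \ref{H1} and \ref{H2}.

\subsection{The reaction-diffusion equation}

Let $D\subset\R^n$ be a smooth bounded domain, $H=K=L^2(D)$, and let $A$ be the Dirichlet Laplacian. Take $f_0(y)=-|y(\cdot)|^{\gamma-1}y(\cdot)$ with $1<\gamma<1+4/n$. We can then choose $\alpha$ with
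$$
\frac{n(\gamma-1)}{4\gamma}<\alpha<\frac1\gamma .
$$
The space $H_\alpha=D((-A)^\alpha)$ satisfies Hypothesis \ref{H1} and embeds in $L^{2\gamma}(D)$ by Sobolev's theorem. Conditions 1 and 2 of Hypothesis \ref{H2} follow from H\"older's inequality, and condition 3 holds with $\mu=0$. So Theorem \ref{main} applies.

\subsection{A spin system}

Let $H=K=\ell^2(\mathbb Z)$ and $(Ay)_n=-a_ny_n$ on its maximal domain, with $a_n\ge0$. For an integer $k\ge1$ put
$$
f_0(y)_n=(y_{n+1}-y_n)^{2k+1}+(y_{n-1}-y_n)^{2k+1}.
$$
This is a continuous polynomial map on $H$, so conditions 1 and 2 hold with $H_0=H$ and $\gamma=2k+1$. Summation by parts gives condition 3 with $\mu=0$. The equation has a unique mild solution by Remark \ref{zero}.

\section{Appendix}

We prove Lemma \ref{cont}. Suppose first that $V=\sum_{i=1}^m1_{B_i}v_i$, with $B_i\in\F$ and $v_i\in C([0,T];X)$. Real martingales of the Wiener filtration have continuous versions, so
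$$
(\Pi V)_t=\sum_{i=1}^m\PP(B_i\mid\F_t)\,v_i(t)
$$
is a continuous version of $\Et V_t$. Since $\|(\Pi V)_t\|_X\le\Et\sup_s\|V_s\|_X$, Doob's inequality gives
$$
\E\sup_t\|(\Pi V)_t\|_X^2\le4\,\E\sup_t\|V_t\|_X^2 .
$$
Such $V$ are dense in $L^2(\Omega;C([0,T];X))$, so $\Pi$ extends to a bounded linear operator on this space. For each $t$, the identity $(\Pi V)_t=\Et V_t$ passes to the limit. \qed

\begin{thebibliography}{99}

\bibitem{BC} Ph. Briand, R. Carmona, BSDEs with polynomial growth generators, \emph{J. Appl. Math. Stochastic Anal.} 13 (2000), 207--238.

\bibitem{C1} F. Confortola, Dissipative backward stochastic differential equations in infinite dimensions, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 9 (2006), 155--168.

\bibitem{C} F. Confortola, Dissipative backward stochastic differential equations with locally Lipschitz nonlinearity, \emph{Stochastic Process. Appl.} 117 (2007), 613--628; arXiv:0704.0509.

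\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{EPQ} N. El Karoui, S. Peng, M. C. Quenez, Backward stochastic differential equations in finance, \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{HP} Y. Hu, S. Peng, Adapted solution of a backward semilinear stochastic evolution equation, \emph{Stochastic Anal. Appl.} 9 (1991), 445--459.

\bibitem{L} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{P} E. Pardoux, BSDEs, weak convergence and homogenization of semilinear PDEs, in \emph{Nonlinear Analysis, Differential Equations and Control}, Kluwer, 1999, 503--549.

\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{PR} E. Pardoux, A. R\u{a}\c{s}canu, Backward stochastic variational inequalities, \emph{Stochastics Stochastics Rep.} 67 (1999), 159--167.

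\end{thebibliography}

\end{document}
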